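# Exact Partition Functions and Dualities of 3d $\mathcal N=2$ $G_2$ Supersymmetric Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional $\mathcal N=2$ $G_2$ gauge theory with $N_f$ fundamentals. For every $N_f\ge4$ we prove that its squashed-sphere partition function equals that of an $SU(N_f-3)$ theory with a symmetric tensor, as a function of all real masses and the squashing. This covers the s-confinement found by Nii and Sekiguchi and the Seiberg duality later proposed by Nii. The proof starts in four dimensions, where we establish the conjectured index identity of Pouliot's $G_2$ duality for all $N_f\ge5$. We then shrink the circle with one extra flavor held at holonomy $-1$. We also obtain an exact identity between the $G_2$ theory at Chern–Simons level one and a $U(N_f-3)$ theory.

## 1 Introduction

Supersymmetry makes it possible to ask exact questions about strongly coupled gauge theories. Holomorphy and symmetry often single out a candidate for the low-energy theory, and localization turns the proposal into an identity between finite-dimensional integrals. For SQCD with classical gauge groups many such identities are theorems. Much less is known for exceptional groups.

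The simplest exceptional case is $G_2$ with $N_f$ fields in the $\mathbf 7$. In 4d it s-confines at $N_f=5$ [2], and for larger $N_f$ Pouliot found a chiral $SU(N_f-3)$ dual [3]. Following Dolan and Osborn [4], Spiridonov and Vartanov stated the corresponding index identities as conjectures [5]. Ito and Noumi proved the confining case [6]. To our knowledge the cases $N_f\ge6$ have remained open. The recent proofs in [7, 8] concern other dualities.

The 3d theory was analyzed by Nii and Sekiguchi [1]. They found a one-dimensional Coulomb branch and s-confinement at $N_f=4$, which they tested by expanding the superconformal index. Nii then proposed a dual for $N_f\ge5$ and compared the indices through $O(x^3)$ at $N_f=5$ [9]. Both papers leave open the derivation of a 3d dual from Pouliot's. The exact results we know of concern the half-index at $N_f=4$, which is Gustafson's $G_2$ integral [10, 11].

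In this paper we prove three identities, each for an unbounded number of flavors:

1. The 4d indices of Pouliot's $G_2$ pair agree for all $N_f\ge5$.
2. The $S^3_b$ partition functions of the 3d pair agree for all $N_f\ge4$. This is our main result, and its proof supplies the missing reduction from 4d.
3. At Chern–Simons level one, the $S^3_b$ partition function equals that of a $U(N_f-3)$ theory for all $N_f\ge4$. We have not found this dual in the literature.

These are theorems about the localized integrals. As usual, the infrared equivalence of the field theories is their physical interpretation.

Several tools are borrowed. Our induction is a Bailey-type argument in the sense of [12], close in spirit to deconfinement [13]. The use of the duplication formula to trade a symmetric tensor for an antisymmetric one follows [4, 5]. The small-circle estimates follow Rains [14] (see also [15]). The reduction of dualities on a circle was developed in [16], and flavors at the opposite point of the circle were used in [17].

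Section 2 reviews the dual theories and the known integrals we need. Section 3 proves the 4d identity. Section 4 states the 3d identity, and Section 5 derives it. Section 6 adds a Chern–Simons term, and Section 7 summarizes. The Appendix treats the asymptotics of the gamma functions.

## 2 Review of $G_2$ SQCD and its magnetic duals

Throughout, $N:=N_f-3$. The magnetic theory has gauge group $SU(N)$, the fields of Table 1, and the couplings $W\supset MS\bar q\bar q+S\bar q_0\bar q_0$. In 4d the superpotential also contains $\det S$ [3]. In 3d that term is replaced by a dressed monopole operator [9].

**Table 1.** Magnetic fields. The electric quarks have fugacities $t_i$ in 4d and mass parameters $\mu_i$ in 3d.

| | $SU(N)$ | $SU(N_f)$ | 4d fugacity | 3d parameter |
|---|---|---|---|---|
| $\bar q$ | antifund. | antifund. | $h/(t_ix_a)$ | $1-\mu_i-u_a$ |
| $\bar q_0$ | antifund. | 1 | $h/x_a$ | $1-u_a$ |
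| $S$ | sym. | 1 | $x_ax_b$ | $u_a+u_b$ |
| $M$ | 1 | sym. | $t_it_j$ | $\mu_i+\mu_j$ |

### 2.1 Notation

Let $0<p,q<1$, $h=\sqrt{pq}$ and $K=(p;p)_\infty(q;q)_\infty$. The elliptic gamma function
$$\Gamma(z)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz}$$
has no poles in $0<|z|<1$ and satisfies
$$\Gamma(z)\Gamma(h^2/z)=1,\qquad \Gamma(h)=\Gamma(-h)=1,\qquad \lim_{z\to1}(1-z)\Gamma(z)=1/K. \tag{2.1}$$
We write its duplication formula as
$$\Gamma(z^2)=\Gamma(z)\Gamma(hz)\psi(z),\qquad \psi(z)=\prod_{\lambda\in\mathcal S}\Gamma(\lambda z),\qquad \mathcal S=\{-1,-h,\pm\sqrt p,\pm\sqrt q\}. \tag{2.2}$$
The six elements of $\mathcal S$ have product $h^3$ and are permuted by $\lambda\mapsto h/\lambda$. Hence
$$\psi(z)\psi(h/z)=1. \tag{2.3}$$

An unlabeled product runs over all free indices, and $\Gamma(tz^{\pm1})=\Gamma(tz)\Gamma(t/z)$. The $SU(n)$ integral $\int_X[dx]_n\,f$ is the average of
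$$\frac{K^{n-1}}{n!}\,\frac{f(x)}{\prod_{a\ne b}\Gamma(x_a/x_b)}$$
over the torus $x_1\cdots x_n=X$, $|x_a|=|X|^{1/n}$.

### 2.2 Known integrals

Each formula below holds when every gamma function displayed under an integral sign has argument of modulus less than one.

*Spiridonov's beta integral* [18]. If $a_1\cdots a_6=h^2$, then
$$\int_1[dx]_2\prod\Gamma(a_kx_b)=\prod_{k<l}\Gamma(a_ka_l). \tag{2.4}$$

*Rains' transformation* [19, Theorem 4.1]. If $\prod_{k=1}^{n+m}a_kb_k=h^{2m}$ and $Y=Th^{-m}\prod a_k$, then
$$\int_T[d\tau]_n\prod\Gamma(a_k\tau_j)\Gamma(b_k/\tau_j)=\prod\Gamma(a_kb_l)\int_Y[dy]_m\prod\Gamma\Big(\frac{hy_c}{a_k}\Big)\Gamma\Big(\frac{h}{b_ky_c}\Big). \tag{2.5}$$

*The Spiridonov–Warnaar integral* [12], in the variables of [20, Section 2.1]. For $z_1,\dots,z_n$ and $s_1\cdots s_{n+3}=h^2T$,
$$\int_T[d\tau]_{n+1}\prod_{a<b}\Gamma\Big(\frac{h^2}{\tau_a\tau_b}\Big)\prod\Gamma(\tau_az_j^{\pm1})\prod\Gamma\Big(\frac{s_i}{\tau_a}\Big)=\prod\Gamma(s_iz_j^{\pm1})\prod_{i<k}\Gamma\Big(\frac{h^2}{s_is_k}\Big). \tag{2.6}$$

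## 3 Superconformal indices of 4d $\mathcal N=1$ $G_2$ SQCD

We parametrize the maximal torus of $G_2$ by $z_1z_2z_3=1$, $|z_j|=1$. One quark contributes $\Phi(t;z)=\Gamma(t)\prod_j\Gamma(tz_j^{\pm1})$, and the electric index is
$$I_{N_f}(t)=\frac{K^2}{12}\oint\frac{dz_1}{2\pi iz_1}\frac{dz_2}{2\pi iz_2}\,\frac{\prod_i\Phi(t_i;z)}{\prod_j\Gamma(z_j^{\pm1})\prod_{j\ne k}\Gamma(z_j/z_k)}. \tag{3.1}$$
Anomaly cancellation requires
$$t_1\cdots t_{N_f}=\epsilon h^{N-1},\qquad\epsilon=\pm1. \tag{3.2}$$
We keep both signs, since the reduction to 3d uses $\epsilon=-1$. The magnetic index is
$$\tilde I_{N_f}(t)=\prod_{i\le j}\Gamma(t_it_j)\int_{\epsilon h}[dx]_N\,V(x)\prod\Gamma\Big(\frac h{t_ix_a}\Big), \tag{3.3}$$
where $S$ and $\bar q_0$ contribute
$$V(x)=\prod_{a\le b}\Gamma(x_ax_b)\prod_a\Gamma(h/x_a)=\prod_{a<b}\Gamma(x_ax_b)\prod_a\Gamma(x_a)\psi(x_a). \tag{3.4}$$
The second form follows from (2.1) and (2.2).

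**Theorem 1.** *Let $N_f\ge5$. If (3.2) holds and $h^{1-1/N}<|t_i|<1$, then $I_{N_f}(t)=\tilde I_{N_f}(t)$.*

For each $\epsilon$ this domain is connected, and both sides are holomorphic on it. It therefore suffices to work near the locus where all $|t_i|$ are equal. We use induction on $N_f$.

### $N_f=5$: s-confinement

Ito and Noumi [6] proved that, for $|t_i|<1$ and $(t_1\cdots t_5)^2=pq$,
$$I_5(t)=\prod_{i\le j}\Gamma(t_it_j)\prod_{i<j<k}\Gamma(t_it_jt_k)\prod_{i<j<k<l}\Gamma(t_it_jt_kt_l). \tag{3.5}$$
On the magnetic side $x_1x_2=\epsilon h$, so the three components of $S$ contribute $1$ by (2.1). The six remaining doublets satisfy the condition of (2.4). The integral in (3.3) is thus
$$\prod_{i<j}\Gamma\Big(\frac{\epsilon h}{t_it_j}\Big)\prod_i\Gamma\Big(\frac{\epsilon h}{t_i}\Big).$$
Since $\epsilon h=t_1\cdots t_5$, this reproduces (3.5).

### $N_f\ge6$: Seiberg duality

Assume the theorem for $N_f=N+3$ with $N\ge2$. We construct an integral operator that turns four flavors into five, and show that it does so on both sides.

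Split the $N_f+1$ fugacities into $s_1,\dots,s_5$ and $r_1,\dots,r_{N-1}$, with $\prod s_i\prod r_l=\epsilon h^N$. Put $T=h^{-1}\prod s_i$. Whenever $\tau_1\cdots\tau_4=T$, the $N_f$ fugacities $(\tau,r)$ satisfy (3.2). Define
$$(\mathcal Bf)(s)=G(s)\int_T[d\tau]_4\,\frac{f(\tau)}{G(\tau)}\prod\Gamma\Big(\frac{s_i}{\tau_a}\Big),\qquad G(t)=\prod_{i<k}\Gamma(t_it_k)\prod_i\Gamma(t_i)\Gamma(ht_i). \tag{3.6}$$

*Contours.* Variables $y_1,\dots,y_{N+1}$ with product $\epsilon h$ will appear below. At the symmetric point the moduli are
$$|s_i|=|r_l|=h^{1-\frac4{N+4}},\qquad|\tau_a|=h^{1-\frac5{N+4}},\qquad|x_b|=h^{\frac1N},\qquad|y_c|=h^{\frac1{N+1}}.$$
For $N\ge2$ we have
$$0<\frac1{N+1}<\frac1N<\frac4{N+4}<\frac5{N+4}<1.$$
Thus $(\tau,r)$ lies in the domain of the induction hypothesis. Moreover
$$\tau,\quad \frac h\tau,\quad \frac s\tau,\quad \frac h{x\tau},\quad x,\quad \frac{hr^{\pm1}}x,\quad y,\quad\frac xy,\quad\frac{hy}r,\quad\frac h{sy}$$
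all have modulus less than one. Every use of (2.5) and (2.6) below is therefore valid on these tori. The integrands are continuous, so the integrations can be interchanged.

*Electric side.* Take (2.6) with $n=3$ and $s_6=h$. By (2.1) it reads
$$\mathcal B\Big[\prod_{a=1}^4\Phi(\tau_a;z)\Big]=\prod_{i=1}^5\Phi(s_i;z).$$
Multiplying by the other factors of (3.1) and integrating over $z$ gives
$$\mathcal B\big[I_{N_f}(\,\cdot\,,r)\big]=I_{N_f+1}(s,r). \tag{3.7}$$

*Magnetic side.* By (2.2), $\prod_{a\le b}\Gamma(\tau_a\tau_b)=G(\tau)\prod\psi(\tau_a)$. Hence
$$\mathcal B\big[\tilde I_{N_f}(\,\cdot\,,r)\big]=G(s)\prod_{l\le l'}\Gamma(r_lr_{l'})\int_{\epsilon h}[dx]_N\,V(x)\,J(x)\prod\Gamma\Big(\frac h{r_lx_b}\Big), \tag{3.8}$$
where
$$J(x)=\int_T[d\tau]_4\prod\psi(\tau_a)\prod\Gamma(r_l\tau_a)\prod\Gamma\Big(\frac{s_i}{\tau_a}\Big)\prod\Gamma\Big(\frac h{x_b\tau_a}\Big).$$

This is the left side of (2.5) with $\{a_k\}=\mathcal S\cup\{r_l\}$ and $\{b_k\}=\{s_i\}\cup\{h/x_b\}$. Each list has $N+5$ entries, so $m=N+1$. The balancing condition holds because
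$$\prod a_kb_k=h^3\cdot\epsilon h^N\cdot\frac{h^N}{\epsilon h}=h^{2N+2}.$$
The dual variables have product $Y=Th^{2-N}\prod r_l=\epsilon h$. Therefore
$$\begin{aligned}J(x)={}&\prod\psi(s_i)\prod\Gamma(r_ls_i)\prod\psi\Big(\frac h{x_b}\Big)\prod\Gamma\Big(\frac{hr_l}{x_b}\Big)\\&\times\int_{\epsilon h}[dy]_{N+1}\prod\psi(y_c)\prod\Gamma\Big(\frac{hy_c}{r_l}\Big)\prod\Gamma\Big(\frac h{s_iy_c}\Big)\prod\Gamma\Big(\frac{x_b}{y_c}\Big).\end{aligned} \tag{3.9}$$

By (2.3), the factors $\psi(h/x_b)$ cancel the factors $\psi(x_b)$ in $V(x)$. What remains of the $x$ integral is
$$\int_{\epsilon h}[dx]_N\prod_{a<b}\Gamma(x_ax_b)\prod\Gamma\Big(\frac{hr_l^{\pm1}}{x_b}\Big)\prod\Gamma(x_b)\prod\Gamma\Big(\frac{x_b}{y_c}\Big).$$
This is (2.6) again, now with $n=N-1$, integration variables $h/x_b$, $z_l=r_l$, and the $N+2$ parameters $\{h/y_c\}\cup\{h\}$. Their product is $h^2\prod(h/x_b)$, as required. The integral equals
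$$\prod\Gamma\Big(\frac{hr_l^{\pm1}}{y_c}\Big)\prod_{c<d}\Gamma(y_cy_d)\prod\Gamma(y_c). \tag{3.10}$$

We now collect factors. The terms $\Gamma(hr_l/y_c)$ in (3.10) cancel $\Gamma(hy_c/r_l)$ in (3.9). The other $y$-dependent terms form
$$V(y)\prod\Gamma\Big(\frac h{s_iy_c}\Big)\prod\Gamma\Big(\frac h{r_ly_c}\Big).$$
Finally $G(s)\prod\psi(s_i)=\prod_{i\le k}\Gamma(s_is_k)$ completes the meson. Thus
$$\mathcal B\big[\tilde I_{N_f}(\,\cdot\,,r)\big]=\tilde I_{N_f+1}(s,r). \tag{3.11}$$
Equations (3.7) and (3.11) complete the induction. $\square$

## 4 3d $\mathcal N=2$ $G_2$ SQCD

We describe $S^3_b$ by $\omega_1,\omega_2>0$ with $\omega_1/\omega_2=b^2$ and $\omega_1+\omega_2=2$, and we set $\kappa=\pi/(\omega_1\omega_2)$. A chiral multiplet contributes the hyperbolic gamma function $\gamma(\mu)$ of Appendix A. Here $\operatorname{Re}\mu$ is its R-charge and $\operatorname{Im}\mu$ its real mass.

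The electric partition function is
$$Z_{N_f}(\mu)=\frac1{12}\int_{(i\mathbb R)^2}\frac{d\sigma_1\,d\sigma_2}{(i\sqrt{\omega_1\omega_2})^2}\,\frac{\prod_i\gamma(\mu_i)\prod_{i,j}\gamma(\mu_i\pm\sigma_j)}{\prod_j\gamma(\pm\sigma_j)\prod_{j\ne k}\gamma(\sigma_j-\sigma_k)}, \tag{4.1}$$
where $\sigma_1+\sigma_2+\sigma_3=0$ and both signs are multiplied. The $\mu_i$ obey no balancing condition. Define
$$\mu_0=N-\sum_{i=1}^{N_f}\mu_i.$$
The Coulomb branch operator of [1] then has parameter $2\mu_0$.

The magnetic integrand is
$$\mathcal Z(u)=\frac{\prod_{i\le j}\gamma(\mu_i+\mu_j)}{N!}\,\frac{\prod_{a\le b}\gamma(u_a+u_b)\prod_a\gamma(1-u_a)\prod_{i,a}\gamma(1-\mu_i-u_a)}{\prod_{a\ne b}\gamma(u_a-u_b)}, \tag{4.2}$$
with flavor indices running from $1$ to $N_f$. The magnetic partition function is
$$\tilde Z_{N_f}(\mu)=\int\mathcal Z(u)\prod_{a=1}^{N-1}\frac{du_a}{i\sqrt{\omega_1\omega_2}},\qquad\sum_{a=1}^Nu_a=\mu_0,\qquad u_a\in\frac{\mu_0}N+i\mathbb R. \tag{4.3}$$

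**Theorem 2.** *Let $N_f\ge4$ and $b>0$. On the domain*
$$0<\operatorname{Re}\mu_0<1,\qquad0<\operatorname{Re}\mu_i<1-\frac{\operatorname{Re}\mu_0}N, \tag{4.4}$$
*both integrals converge absolutely and $Z_{N_f}(\mu)=\tilde Z_{N_f}(\mu)$.*

Other R-charges are reached by analytic continuation. We first describe the content of the theorem and prove convergence. The equality is proved in Section 5.

### $N_f=4$: s-confinement

Here (4.3) contains no integration. With $\mu_\Sigma=\sum_{i=1}^4\mu_i$, the theorem reads
$$Z_4(\mu)=\gamma(2-2\mu_\Sigma)\,\gamma(\mu_\Sigma)\prod_i\gamma(\mu_\Sigma-\mu_i)\prod_{i\le j}\gamma(\mu_i+\mu_j).$$
The factors are the monopole, the quartic baryon, the four cubic baryons and the ten mesons of [1].

### $N_f\ge5$: Seiberg duality

The center of the contour, $u_a=\mu_0/N$, gives $\bar q$, $\bar q_0$ and $S$ the axial charges $3/N$, $N_f/N$ and $-2N_f/N$. These agree with Table 7 of [9], as do the R-charges. The operator $\det S$ has parameter $2\mu_0$ and matches the electric monopole.

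### Convergence

By (A.2), a factor $\gamma(\rho+iy)^{\pm1}$ on a pole-free vertical line is bounded by a constant times $e^{\mp\kappa(1-\rho)|y|}$. Bounded real masses affect only the constant.

For $\sigma_j=iy_j$, the electric integrand is $O(e^{-\kappa\Delta})$ with
$$\Delta=(4+2\operatorname{Re}\mu_0)\sum|y_j|-2\sum_{j<k}|y_j-y_k|\ \ge\ 2\operatorname{Re}\mu_0\sum|y_j|.$$

For $u_a=\mu_0/N+iy_a$, the magnetic exponent is $\Lambda_{N,\xi}(y)$ with $\xi=\operatorname{Re}\mu_0/N$. Here, for $y\in\mathbb R^k$,
$$\Lambda_{k,\xi}(y)=(1-2\xi)\sum_{a<b}|y_a+y_b|+(N+2)\sum_a|y_a|-2\sum_{a<b}|y_a-y_b|. \tag{4.5}$$

This function is best analyzed level by level. For $\ell>0$ let $n(\ell)$ be the number of $a$ with $|y_a|>\ell$, and let $m(\ell)$ be the sum of the signs of those $y_a$. Then $m\equiv n\pmod 2$, $\sum|y_a|=\int n\,d\ell$ and $\sum y_a=\int m\,d\ell$. Counting pairs at each level gives
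$$\sum_{a<b}|y_a+y_b|=\int\Big[(k-1)n-\frac{n^2-m^2}2\Big]d\ell,\qquad\sum_{a<b}|y_a-y_b|=\int\Big[kn-\frac{n^2+m^2}2\Big]d\ell.$$
Hence $\Lambda_{k,\xi}=\int_0^\infty P_{k,\xi}(n,m)\,d\ell$, where
$$P_{k,\xi}(n,m)=\big[N+1-k-2\xi(k-1)\big]n+\Big(\frac12+\xi\Big)n^2+\Big(\frac32-\xi\Big)m^2. \tag{4.6}$$

For $k=N$ and $0<N\xi<1$, the coefficient of $n$ exceeds $2\xi-1$. Also $n^2/2\ge n$ when $n\ge2$, and $m^2\ge1$ when $n=1$. Therefore
$$P_{N,\xi}(n,m)\ge2\xi n\qquad\text{for all integers }n\ge0,\ m\equiv n\ (\mathrm{mod}\ 2). \tag{4.7}$$
Thus $\Lambda_{N,\xi}\ge2\xi\sum|y_a|$. Both integrals converge locally uniformly and are holomorphic on the convex domain (4.4).

## 5 $G_2$ SQCD on $S^1\times S^3_b$

We apply Theorem 1 with $N_f+1$ flavors and
$$p=e^{-2\pi v\omega_1},\qquad q=e^{-2\pi v\omega_2},\qquad t_i=h^{\mu_i}\ \ (1\le i\le N_f),\qquad t_0=-h^{\mu_0},$$
and let $v\to0^+$. Here $h=e^{-2\pi v}$. The balancing condition holds with $\epsilon=-1$ for arbitrary $\mu_i$. The extra flavor has no light mode on the circle, and its role is to absorb the anomaly constraint.

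By holomorphy, it suffices to prove Theorem 2 on an open set of real $\mu_i$. We take them nearly equal, with
$$\mu_0=\frac N{N+1}+\eta \tag{5.1}$$
and $\eta>0$ small. Then $\mu_i$ is close to $N^2/[(N+1)(N+3)]$, which is smaller than $N/(N+1)$. So (4.4) holds.

### 5.1 The holonomy potential

Let $\vartheta$ be the function of period one with $\vartheta(\theta)=|\theta|-\theta^2$ for $|\theta|\le1$. Appendix A shows that, uniformly in real $\theta$ and small $v$,
$$\big|\Gamma(h^\rho e^{-2\pi i\theta})\big|^{\pm1}\le C\exp\Big[\pm\frac\kappa v(1-\rho)\Big(\frac16-\vartheta(\theta)\Big)\Big], \tag{5.2}$$
provided $\gamma^{\pm1}$ has no pole with real part $\rho$. For fixed $u$ it also gives
$$\Gamma(h^u)\sim e^{\frac{\kappa(1-u)}{6v}}\gamma(u),\qquad\Gamma(-h^u)\sim e^{-\frac{\kappa(1-u)}{12v}},\qquad K\sim\frac{e^{-\kappa/(6v)}}{v\sqrt{\omega_1\omega_2}}. \tag{5.3}$$

Assign the *weight* $\pm(1-\rho)$ to the factor in (5.2), and the weight $-1$ to each $K$. An integrand of rank $r$ is then bounded by
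$$Cv^{-r}\exp\Big[\frac\kappa v\Big(\frac A6-L(\theta)\Big)\Big]. \tag{5.4}$$
Here $A$ is the total weight, and $L$ is the weighted sum of $\vartheta$ over the phases of all gamma factors. Near a given holonomy we call a factor *light* if its phase is $0$ and *heavy* if its phase is $\frac12$.

### 5.2 The electric theory

Put $z_j=e^{-2\pi i\theta_j}$. At $\theta=0$ the light factors, including $K^2$, have total weight $7(3+\mu_0)-14=7(1+\mu_0)$. The heavy factors have weight $7(1-\mu_0)$. So $A=14$, and the exponential in (5.4) at the origin is
$$E_v=\exp\Big[\frac\kappa v\Big(\frac{14}6-\frac74(1-\mu_0)\Big)\Big].$$

Let $\|\theta\|$ be the distance to the nearest integer. Using $\vartheta(\theta+\frac12)=\vartheta(\theta)+\frac14-\|\theta\|$, we find
$$L(\theta)-L(0)=6\sum_j\vartheta(\theta_j)-2\sum_{j<k}\vartheta(\theta_j-\theta_k)-2(1-\mu_0)\sum_j\|\theta_j\|.$$
The function $\vartheta$ is concave and increasing in $\|\theta\|$, hence subadditive. It also satisfies $\vartheta(\theta)\ge\|\theta\|/2$. It follows that
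$$L(\theta)-L(0)\ge(2\mu_0-1)\sum_j\|\theta_j\|.$$
The coefficient is positive by (5.1).

Now substitute $\theta_j=vy_j$ for $j=1,2$, with $|\theta_j|\le\frac12$. The bound (5.4) gives an integrable majorant independent of $v$, and (5.3) gives the pointwise limit. By dominated convergence,
$$\lim_{v\to0}E_v^{-1}I_{N_f+1}=Z_{N_f}(\mu). \tag{5.5}$$

### 5.3 Higgsing of the magnetic theory

The 4d magnetic group is $SU(N+1)$, with $\prod x_a=-h$. Put $c=h/t_0$. At $\eta=0$ the poles $x_a=c$ reach the contour, so (5.1) lies just outside the domain of Theorem 1. The electric index is holomorphic across this wall, and we continue the magnetic one.

Extract the pole $(1-c/x_a)^{-1}$ from each $\Gamma(c/x_a)$ and use
$$\prod_a\frac1{1-c/x_a}=\sum_a\frac1{1-c/x_a}\prod_{b\ne a}\frac1{1-x_a/x_b}.$$
The denominators $1-x_a/x_b$ cancel against zeros of the measure. By symmetry the integral is $N+1$ times one whose only pole near the torus is $x_{N+1}=c$.

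Enlarge $|x_{N+1}|$ slightly, shrinking the other variables equally to keep the product fixed. Continue to small $\eta>0$, and then move the contour back. One residue is collected:
$$I_{N_f+1}=\mathcal T+\mathcal R. \tag{5.6}$$
Here $\mathcal T$ is the expression (3.3) for $N_f+1$ flavors on its original torus. Using (2.1), and in particular $\Gamma(t_0^2)\Gamma(c^2)=1$, the residue is
$$\mathcal R=\prod_{i\le j}\Gamma(t_it_j)\int_{h^{\mu_0}}[dx]_N\,V(x)\,H(x)\prod\Gamma\Big(\frac h{t_ix_a}\Big), \tag{5.7}$$
$$H(x)=\Gamma(t_0)\prod_i\Gamma(t_0t_i^{\pm1})\prod_{a=1}^N\frac{\Gamma(hx_a/t_0)}{\Gamma(t_0x_a/h)}.$$
In these two formulas $i,j$ run from $1$ to $N_f$.

In either term write $x_a=h^\xi e^{-2\pi i\theta_a}$ with $|\theta_a|\le\frac12$ for $a=1,\dots,k$, and put $\Theta=\sum\theta_a$. Up to a constant, the potential is
$$L=(1-2\xi)\sum_{a\le b}\vartheta(\theta_a+\theta_b)+(N+4\xi-\beta)\sum_a\vartheta(\theta_a)+\beta'\sum_a\vartheta\big(\theta_a+\tfrac12\big)-2\sum_{a<b}\vartheta(\theta_a-\theta_b),$$
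with the data of Table 2.

**Table 2.** The two magnetic contributions.

| | $k$ | $\xi$ | $\beta$ | $\beta'$ | $2\Theta$ |
|---|---|---|---|---|---|
| $\mathcal R$ | $N$ | $\mu_0/N$ | $0$ | $-2(1-\mu_0)$ | even |
| $\mathcal T$ | $N+1$ | $1/(N+1)$ | $\eta$ | $1+\eta$ | odd |

Insert $\vartheta(\theta)=|\theta|-\theta^2$ and $\vartheta(\theta_a+\frac12)=\frac14-\theta_a^2$. The coefficient of $\sum\theta_a^2$ is
$$-(1-2\xi)(k+2)-(N+4\xi-\beta)-\beta'+2k,$$
which vanishes in both rows. Up to a constant we are left with
$$L=\Lambda_{k,\xi}(\theta)-\beta\sum|\theta_a|-(3-2\xi)\Theta^2=\int_0^{1/2}\big[P_{k,\xi}(n,m-2\Theta)-\beta n\big]\,d\ell. \tag{5.8}$$
The last step uses $\int_0^{1/2}(m-2\Theta)^2d\ell=\int_0^{1/2}m^2d\ell-2\Theta^2$.

### 5.4 The residue gives the 3d dual

For $\mathcal R$ we have $m-2\Theta\equiv n\pmod2$. Equations (5.8) and (4.7) give
$$L(\theta)-L(0)\ge2\xi\sum|\theta_a|,$$
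so dominated convergence applies around the origin.

There the heavy factors are exactly those of $H$. Their weight is
$$(1+2N_f-2N)(1-\mu_0)=7(1-\mu_0).$$
The light factors come from $M$, $S$, the antiquarks and the vector multiplet. In that order, their weights add up to
$$\begin{aligned}&(N+4)\Big[\frac{N+3}2-(N-\mu_0)\Big]+(N+1)\Big[\frac N2-\mu_0\Big]\\&\qquad+\big[N(N-\mu_0)+(N+4)\mu_0\big]-(N^2-1)=7(1+\mu_0).\end{aligned} \tag{5.9}$$
Both totals equal the electric ones.

Set $x_a=h^{u_a}$. The exponentials in (5.3) depend on the $u_a$ only through $\sum u_a=\mu_0$, so they multiply to exactly $E_v$. The remaining factors tend to (4.2). Hence
$$\lim_{v\to0}E_v^{-1}\mathcal R=\tilde Z_{N_f}(\mu). \tag{5.10}$$

### 5.5 The torus term is negligible

For $\mathcal T$, the integer $m-2\Theta$ is odd whenever $n$ is even. Let $\chi_n$ be $1$ for even $n$ and $0$ for odd $n$. The integrand of (5.8) is then at least $g(n)-\eta n$, where
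$$g(n)=\Big(\frac{n^2}2-2n+\frac32\chi_n\Big)+\xi\,(n^2+2n-\chi_n).$$

The first bracket is at least $-\frac32$, and it takes this value at $n=1$. The second bracket is strictly increasing. Also $g(0)-g(1)=3-4\xi>0$. Thus $n=1$ is the unique minimum of $g$ on $\{0,\dots,N+1\}$. For small $\eta$ it also minimizes $g(n)-\eta n$.

The resulting lower bound on $L$ is attained at $\theta^*=(0,\dots,0,\frac12)$, where $n=1$ and $m-2\Theta=0$ for all $\ell<\frac12$. So $\theta^*$ is a global minimum.

The heavy factors at $\theta^*$ are the following, with $a\le N$ and $1\le i\le N_f$.

| Arguments | Total weight |
|---|---|
| $t_0t_i$ | $3-(N+2)\mu_0$ |
| $x_ax_{N+1}$ | $N(1-2\xi)$ |
| $h/(t_ix_{N+1})$ and $h/x_{N+1}$ | $N-\mu_0+(N+4)\xi$ |
| $h/(t_0x_a)$ | $N(\mu_0+\xi)$ |
| $(x_a/x_{N+1})^{\pm1}$ | $-2N$ |

Their sum is $3(1-\mu_0)+4\xi=7(1-\mu_0)+4\eta$. Hence $L(\theta^*)=\frac74(1-\mu_0)+\eta$. The total weight is again $A=14$, by (5.9) with $N\to N+1$ and $\mu_0\to1$. The bound (5.4) now gives
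$$E_v^{-1}|\mathcal T|\le Cv^{-N}e^{-\kappa\eta/v}\longrightarrow0.$$
Together with (5.5), (5.6) and (5.10), this proves Theorem 2. $\square$

The calculation also shows why $\det S$ is unconstrained in 3d, a point raised in [9]. The 4d superpotential fixes the product of all $N+1$ variables $x_a$. The Higgsing ties one of them to the heavy flavor. The determinant of the remaining $N\times N$ block then has fugacity $t_0^2=h^{2\mu_0}$, which is that of the 3d monopole.

## 6 $G_2$ Chern–Simons theory

Let $Z^{(1)}_{N_f}$ be the integral (4.1) with the level-one factor $\exp(-i\kappa\sum_{j=1}^3\sigma_j^2)$ inserted.

**Theorem 3.** *Let $N_f\ge4$. Suppose that $0<\operatorname{Re}\mu_0<N\xi$ with $\xi$ sufficiently small, and that $0<\operatorname{Re}\mu_i<1-\xi$. Put $U=\sum_{a=1}^Nu_a$ and $\varphi=N-2\mu_0+\mu_0^2-\sum_{i=1}^{N_f}\mu_i^2$. Then*
$$Z^{(1)}_{N_f}(\mu)=e^{i\kappa\varphi}\int_{(\xi+i\mathbb R)^N}e^{i\kappa(\sum_au_a^2-U^2)}\,\gamma(U-\mu_0)\,\mathcal Z(u)\prod_{a=1}^N\frac{du_a}{i\sqrt{\omega_1\omega_2}}. \tag{6.1}$$

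The right side describes a $U(N)$ theory with level $-1$ for the $U(N)$ Chern–Simons term and an additional level $+1$ for $\operatorname{Tr}A\,d\operatorname{Tr}A$. Its matter consists of the fields of Table 1 and one chiral multiplet in the determinant representation.

*Proof.* It suffices to take the $\mu_i$ real, since the bounds below make both sides holomorphic. Apply Theorem 2 with one more flavor, of parameter $1-\zeta$, where
$$\zeta=(N+1)\xi-\mu_0-is,\qquad s\to+\infty.$$
The hypotheses give $\operatorname{Re}\zeta>\xi$, so (4.4) holds. The $N+1$ magnetic variables have real part $\xi$ and sum $\mu_0+\zeta$.

*Electric side.* Divide by $D=\exp[-\frac{7i\kappa}2(\zeta^2-c_\omega)]$, with $c_\omega$ as in (A.2). The contribution of the new flavor is then uniformly bounded, because $|s+y|+|s-y|\ge2s$. It tends to $\exp(-i\kappa\sum\sigma_j^2)$. Hence $D^{-1}Z_{N_f+1}\to Z^{(1)}_{N_f}$.

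*Magnetic side: pointwise limit.* Write $u_a=\xi+iy_a$, so that $\sum_{a=1}^{N+1}y_a=-s$. By symmetry we restrict to the region where $|y_{N+1}|$ is largest and multiply by $N+1$. Keep $u_1,\dots,u_N$ fixed and put $w=u_{N+1}=\mu_0+\zeta-U$.

One new factor stays finite, namely $\gamma(\zeta-w)=\gamma(U-\mu_0)$. By (A.2), the other new factors are asymptotic to $\exp[\frac{i\kappa}2(\mathcal Q+7c_\omega)]$, where
$$\begin{aligned}\mathcal Q={}&\sum_{a=1}^N\big[(1-u_a-w)^2+(1-\zeta+u_a)^2+4(w-u_a)\big]+(1-2w)^2\\&-w^2-(1-2\zeta)^2-\sum_{i=1}^{N_f}\big[(\mu_i+w)^2+(\zeta-\mu_i)^2\big]\\={}&-7\zeta^2+2\Big(\sum_au_a^2-U^2+\varphi\Big).\end{aligned}$$
After division by $D$, the integrand therefore tends to that of (6.1).

*Magnetic side: domination.* Apart from the mesons, the integrand is $O(e^{-\kappa\Delta(y)})$, where $\Delta$ is a linear combination of absolute values of linear forms. Its coefficients differ by $O(\xi)$ from those of
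$$\Delta_0(y)=\Lambda_{N+1,0}(y)+\sum_{a=1}^{N+1}|y_a+s|.$$
Let $y^*=(0,\dots,0,-s)$. We have $\sum|y_a+s|\ge Ns$, with equality at $y^*$. Also $\Lambda_{N+1,0}(y^*)=2s=-2\int m\,d\ell$. Then (4.6) gives
$$\Delta_0(y)-\Delta_0(y^*)\ge\int\Big(\frac{n^2}2+\frac{3m^2}2+2m\Big)d\ell\ge\int\max(n-1,0)\,d\ell=\sum_{a=1}^N|y_a|.$$
Here we used $\frac32m^2+2m\ge-\frac12$ for integer $m$.

The difference $\Delta-\Delta_0$ has Lipschitz constant $O(\xi)$, independent of $s$. For small $\xi$ it follows that $\Delta(y)-\Delta(y^*)\ge\frac12\sum_{a\le N}|y_a|$. Finally, $\Delta(y^*)$ and the exponent of the new mesons add up to $7s\operatorname{Re}\zeta$, which is the decay exponent of $D$. Dominated convergence proves (6.1). $\square$

## 7 Summary and Discussion

We have shown that the electric and magnetic indices of 4d $G_2$ SQCD obey the same recursion in the number of flavors. Pouliot's index identity therefore follows from s-confinement for every $N_f$. Placing one flavor at holonomy $-1$ and shrinking the circle gives the exact $S^3_b$ identity for all $N_f\ge4$. Its first case is the s-confinement of [1], and the others are the dualities proposed in [9]. A real mass then gives the level-one identity (6.1).

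Some questions are not settled here. We have not proved the equality of the $S^2\times S^1$ indices expanded in [1, 9]. A lens-space version of Section 3 would be a natural route to it. Formula (6.1) determines the charges and Chern–Simons levels of the level-one dual, but we have not derived its monopole superpotential. Higher levels need a separate analysis of the contours. Finally, the operator $\mathcal B$ acts only on the quark factors and not on the gauge measure, so analogous recursions may apply to the $Spin(n)$ dualities with spinors.

## A Gamma functions

Put $w=1-u$ and
$$f(s)=\frac{\sinh(2\pi sw)}{2s\sinh(\pi\omega_1s)\sinh(\pi\omega_2s)}.$$
For $0<\operatorname{Re}u<2$, the hyperbolic gamma function is defined by
$$\log\gamma(u)=\frac12\int_{\mathbb R+i/2}f(s)\,ds. \tag{A.1}$$

We use the following standard properties [21]. The function $\gamma$ is meromorphic, with poles at $-j\omega_1-k\omega_2$ for integers $j,k\ge0$. It obeys $\gamma(u)\gamma(2-u)=1$ and $\gamma(u+\omega_2)=2\sin(\pi u/\omega_1)\gamma(u)$. Uniformly for bounded $\operatorname{Re}u$,
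$$\gamma(u)\sim\exp\Big[\mp\frac{i\kappa}2(w^2-c_\omega)\Big]\quad\text{as }\operatorname{Im}u\to\pm\infty,\qquad c_\omega=\frac{\omega_1^2+\omega_2^2}{12}. \tag{A.2}$$

The estimates of Section 5.1 are of the type proved in [14]. We derive them in our normalization. The product formula for $\Gamma$ gives $\log\Gamma(h^u)=v\sum_{n\ge1}f(vn)$. Integrate $\pi f(s)\cot(\pi s/v)$ around the strip $|\operatorname{Im}s|\le\frac12$. Since $f$ is even, separating the residue at $s=0$ yields
$$\log\frac{\Gamma(h^u)}{\gamma(u)}=\kappa\Big(\frac w{6v}-\frac{vw^3}3+vc_\omega w\Big)+\int_{\mathbb R+i/2}\frac{f(s)\,ds}{e^{-2\pi is/v}-1}.$$
The last integral is $O(e^{-\pi(1/v-|\operatorname{Im}u|)})$. Thus, uniformly for $|\operatorname{Im}u|\le3/(4v)$,
$$\frac{\Gamma(h^u)}{\gamma(u)}=\exp\Big[\kappa\Big(\frac w{6v}-\frac{vw^3}3+vc_\omega w\Big)\Big](1+o(1)). \tag{A.3}$$

In the same range, $\Gamma(qz)/\Gamma(z)=(z;p)_\infty(p/z;p)_\infty$ and Jacobi's imaginary transformation give
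$$\frac{\Gamma(h^{u+\omega_2})}{\Gamma(h^u)}=2\sin\frac{\pi u}{\omega_1}\,\exp\Big[-\frac\pi{6v\omega_1}+\frac{\pi v\,u(u-\omega_1)}{\omega_1}+\frac{\pi v\omega_1}6\Big](1+o(1)).$$
This exponent is exactly the change of the exponent of (A.3) under $u\to u+\omega_2$. So (A.3) extends to any bounded range of $\operatorname{Re}u$.

To obtain (5.2), take absolute values in (A.3) at $u=\rho+i\theta/v$ with $|\theta|\le\frac12$, and use (A.2). The first relation in (5.3) is (A.3) at fixed $u$. The second follows from (A.2) and (A.3) at $u+i/(2v)$, where the exponents add up to $-\kappa w/(12v)+O(v)$. The third is the modular transformation of the Dedekind eta function.
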